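\documentclass{article}
\usepackage{fullpage}
\usepackage{multirow}
\usepackage{tikz}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\STP}{\Sigma_2^p}

\title{Optimal Inapproximability of the Minimum Tile Set Problem\\ in the Abstract Tile Assembly Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to a factor $n^{\varepsilon}$, how well the Minimum Tile Set problem can be approximated in the 2D Abstract Tile Assembly Model (aTAM). Any shape with $n$ cells can be built from $n$ tile types, and Unique Assembly Verification (UAV) checks a proposed tile set in polynomial time. We prove that, for every $\varepsilon>0$ and every temperature $\tau\ge2$, it is NP-hard to distinguish shapes that are uniquely assembled by $n^{\varepsilon}$ tile types from shapes that need $n^{1-\varepsilon}$. If a system may have several terminal assemblies, all of the target shape, then the same gap is $\STP$-hard. We also show that the saving from allowing several terminal assemblies is not bounded by any computable function. Previously, only the exact problems were known to be hard, and only a constant-factor saving was known. These results answer three questions of Bryans, Chiniforooshan, Doty, Kari, and Seki.
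\end{abstract}

\section{Introduction}\label{sec:intro}

In Winfree's Abstract Tile Assembly Model (aTAM), square tiles attach one at a time to a growing seed \cite{Winfree}. Each tile type must be synthesized separately, so the number of types is the standard cost of a design. A shape with $n$ cells can always be \emph{hard-coded} with one type per cell, but far fewer types often suffice. An $N\times N$ square needs only $O(\log N)$ \cite{RW}, and when shapes may be rescaled, the number is governed by Kolmogorov complexity \cite{SW}.

Adleman et al.\ \cite{Adleman} asked how to find the smallest tile set for a given shape. They showed that a candidate can be checked in polynomial time, a task now called Unique Assembly Verification (UAV), and that the minimization problem is NP-complete. Checking has since become faster. Doty gave a near-linear algorithm at temperature 1 \cite{Doty}, and Wylie recently gave an $\widetilde O(n^{71/36})$ algorithm in 2D at every constant temperature \cite{Wylie}.

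Much less is known about finding the tile set. Seki and Okuno extended NP-hardness to higher temperatures \cite{SO}. The closest work to ours is that of Bryans et al.\ \cite{Bryans}, who require only a unique \emph{shape} rather than a unique assembly. They showed that this can save a constant factor in tile types, and that it makes minimization $\STP$-complete. They asked how large the saving can be, and whether each of the two minimization problems remains hard to approximate within some constant factor.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Requirement} & \textbf{Question} & \textbf{Result} & \textbf{Reference}\\ \hline
\multirow{3}{*}{Unique assembly} & exact minimum & NP-complete & \cite{Adleman}\\ \cline{2-4}
 & factor $O(n\log\log n/\log n)$ & polynomial time & \textbf{Thm.~\ref{thm:log}}\\ \cline{2-4}
 & factor $n^{1-\varepsilon}$ & NP-hard & \textbf{Thm.~\ref{thm:np}}\\ \hline
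\multirow{2}{*}{Unique shape} & exact minimum & $\STP$-complete & \cite{Bryans}\\ \cline{2-4}
 & factor $n^{1-\varepsilon}$ & $\STP$-hard & \textbf{Thm.~\ref{thm:sigma}}\\ \hline
\multirow{2}{*}{Assembly vs.\ shape} & \multirow{2}{*}{gap between the minima} & at least a constant factor & \cite{Bryans}\\ \cline{3-4}
 & & no computable bound & \textbf{Thm.~\ref{thm:sep}}\\ \hline
\end{tabular}
\caption{Previous and new results on minimum tile sets for a 2D shape with $n$ cells. The previous results are for temperature 2. The new results hold at every fixed temperature $\tau\ge2$.}
\label{tab:results}
\end{table}

\paragraph{AI Statement.}
This paper was produced by an AI system (Claude). The proofs are given in the text and have not been machine-checked.

\paragraph{Contributions.}
We answer all three questions; see Table~\ref{tab:results}. Unless $\mathrm P=\mathrm{NP}$, no efficient algorithm improves on the approximation ratio of hard-coding by any fixed power of $n$. Our lower bounds on tile sets hold against systems of every temperature. They also hold in 3D, because a 3D system that builds a flat shape never leaves its plane. The shapes have holes and parts of width one, so hole-free shapes and rescaled shapes are not covered, and neither is minimization at temperature 1.

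The main difficulty is that $n^{1-\varepsilon}$ tile types are enough to hard-code the whole formula in a reduction. Counting types therefore cannot force any logic. Instead, we force the \emph{order} in which cells are filled. A long thin line must repeat a tile type, so it can be stopped only by a tile that is guaranteed to be there already. We build gates out of such constraints. One gate contains a race between two periodic lines whose winner no small tile set can control, and this supplies a universal quantifier.

Two ingredients come from \cite{Bryans}: a repeating line that crashes into an earlier tile, and competing branches that also have free-standing copies elsewhere in the shape. Zig-zag counters and Turing machine simulations are standard \cite{RW,CFS}.

\section{Definitions}\label{sec:defs}

\paragraph{The Abstract Tile Assembly Model.}
A \emph{tile type} is a unit square with a \emph{glue} on each side, consisting of a label and a nonnegative integer strength. Abutting glues bind when they are equal. A system $\Gamma=(T,\sigma,\tau)$ consists of a finite set $T$ of types, a single placed \emph{seed} tile $\sigma$, and a \emph{temperature} $\tau\ge1$. A tile may attach at an empty cell of $\mathbb Z^2$ if its bonds have total strength at least $\tau$. An \emph{assembly sequence} is a sequence of attachments starting from $\sigma$. Its result is a \emph{producible} assembly, which is \emph{terminal} if nothing can attach to it.

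\paragraph{Tile Complexity.}
A \emph{shape} is a finite connected set $S\subset\mathbb Z^2$, given as a list of its $n$ cells. The system $\Gamma$ \emph{builds} $S$ if every terminal assembly occupies exactly $S$. It \emph{uniquely builds} $S$ if, in addition, it has only one terminal assembly. In that case no two producible assemblies disagree at a cell. Let $C_\tau(S)$ and $U_\tau(S)$ be the least numbers of types that build and uniquely build $S$ at temperature $\tau$. Hard-coding a spanning tree gives $C_\tau(S)\le U_\tau(S)\le n$. We write $C(S)=\min_\tau C_\tau(S)$ and $U(S)=\min_\tau U_\tau(S)$.

\begin{problem}[Minimum Tile Set]
Given a shape $S$, compute $U_\tau(S)$ (the unique assembly version) or $C_\tau(S)$ (the unique shape version).
\end{problem}

\paragraph{Runs.}
Suppose $\Gamma$ builds $S$. Then every producible assembly lies inside $S$, and every assembly sequence extends to a \emph{run}, meaning a sequence that fills $S$. For a fixed run, write $p<q$ if cell $p$ is filled before cell $q$. A path of adjacent cells is \emph{ascending} if it increases in this order. The \emph{past} $P(q)$ is the set of cells from which an ascending path leads to $q$, including $q$ itself. It contains every earlier neighbor of each of its cells. Hence the restriction of the run to $P(q)$ is again an assembly sequence.

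\subsection{Computational Problems}

\begin{problem}[Planar Monotone 3SAT]
Given a CNF formula with at most three literals per clause and a planar rectilinear drawing of its incidence graph, is the formula satisfiable? The variables lie on a horizontal line, each clause above the line has only positive literals, and each clause below it has only negative literals.
\end{problem}

\begin{problem}[$\exists\forall$3SAT]
Given a 3-CNF formula $\varphi(x,y)$, is there an assignment to $x$ for which $\varphi(x,\cdot)$ is unsatisfiable?
\end{problem}

The first problem is NP-complete \cite{dBK}, and the second is $\STP$-complete \cite{Stockmeyer,Wrathall}. Both of our reductions pass through the following intermediate problem.

\begin{definition}[Network]
A \emph{network} consists of \emph{signals}, one of which is the \emph{root}, and gates of two forms.
\begin{itemize}
\item An \emph{AND gate} $(u,u'\to v)$ activates $v$ once $u$ and $u'$ are active. We write $u\to v$ when $u=u'$.
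\item A \emph{switch} $(u\to v_1\mid v_2)$ has a \emph{setting} $i\in\{1,2\}$ and activates $v_i$ once $u$ is active. Each switch is labeled as a \emph{choice} or a \emph{race}.
\end{itemize}
Initially only the root is active, and it is not an output of any gate. The incidence multigraph of signals and gates is connected and comes with a planar embedding. If there are any races, then every choice has the root as its input.
\end{definition}

\begin{problem}[Network Activation]
Given a network, can the choices be set so that, for every setting of the races, all signals become active? If so, the network is \emph{solvable}.
\end{problem}

\section{Contributions}

\subsection{A Logarithmic Improvement over Hard-Coding}

We begin with a simple upper bound, obtained by combining UAV with exhaustive search.

\begin{theorem}[Approximation]\label{thm:log}
For fixed $\tau$, $U_\tau(S)$ can be approximated within a factor $O(n\log\log n/\log n)$ in polynomial time.
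\end{theorem}

\begin{proof}
Let $t_0=\lfloor\log n/\log\log n\rfloor$. Up to renaming glues, capping strengths at $\tau$, and translating the seed, there are $t_0^{O(t_0)}=n^{O(1)}$ systems with at most $t_0$ types. Grow each one until it stops or exceeds $n$ tiles. If it stops in a translate of $S$, apply UAV \cite{Adleman} to the result. If some system passes, the smallest such system is optimal. Otherwise $U_\tau(S)>t_0$, and hard-coding is within a factor $n/t_0$.
\end{proof}

\subsection{From Networks to Shapes}\label{sec:shape}

Both hardness results rest on the following theorem.

\begin{theorem}[Network Realization]\label{thm:real}
Given a network of size $m\ge2$ and an integer $k\ge3$, one can construct in time polynomial in $m$ and $2^k$ a shape $S$ with $2^k\le n\le m^{O(1)}k2^k$ cells such that:
\begin{enumerate}
\item If the network is solvable, then $C_\tau(S)\le m^{O(1)}k$ for every $\tau\ge2$. If it also has no races, the same bound holds for $U_\tau(S)$.
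\item If the network is not solvable, then $C(S)>2^k/(15k)$.
\end{enumerate}
\end{theorem}

\subsubsection{The Shape}

\paragraph{The skeleton.}
We first replace the network by a plane graph with two kinds of edges. A \emph{link} is an ordinary connection. A \emph{guard} $(b,a)$ will force an ascending path from $b$ to $a$. Its end $b$ always has exactly two other edges, both links.
\begin{itemize}
\item A \emph{one-way edge} $x\Rightarrow y$ is a path of links $x,b,a,y$ together with the guard $(b,a)$.
\item Each signal becomes a cycle of links, called its \emph{ring}, with a separate vertex for each connection to a gadget. We name such a vertex after its signal.
\item An AND gate $(u,u'\to v)$ becomes the one-way edges $u\Rightarrow b_1$ and $u'\Rightarrow b_2$, the links $b_1o$ and $b_2o$, a path of links $o,a_1,a_2,v$, and the guards $(b_1,a_1)$ and $(b_2,a_2)$, drawn on opposite sides of that path.
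\item A switch $(u\to v_1\mid v_2)$ becomes a \emph{core} with three terminals $s,f_1,f_2$, connected as in Figure~\ref{fig:gadgets}. There are one-way edges $u\Rightarrow s$ and $f_i\Rightarrow v_i$. Let $v_i'$ be a second vertex on the ring of $v_i$. An AND gadget with inputs $v_1',v_2'$ leads to a new vertex $z$, which is followed by links $zh_i$ and one-way edges $h_i\Rightarrow f_i$. This last part lets the core be completed once both outputs are active.
\item The core of a choice consists of the links $sg_i$, $g_if_i$, and $g_ia$ for $i=1,2$, with their endpoints. Outside the core we add a vertex $b$, the links $h_1b$ and $h_2b$, and the guard $(b,a)$. The core of a race is described below.
\end{itemize}
Each gadget is planar with its connections on the outside, so after a possible reflection it fits into the embedding of the network. Add one more vertex $\rho$ to the root ring, and take the outer face to be incident to it. Finally, make two copies of this graph and join their vertices $\rho$ by a link.

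\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={inner sep=1.5pt},>=stealth]
\node (u) at (0,-1.1){$u$}; \node (s) at (0,0){$s$};
\node (g1) at (1,.7){$g_1$}; \node (g2) at (-1,.7){$g_2$}; \node (a) at (0,1.2){$a$};
\node (f1) at (1,1.8){$f_1$}; \node (f2) at (-1,1.8){$f_2$};
\node (h1) at (1,3.1){$h_1$}; \node (h2) at (-1,3.1){$h_2$}; \node (b) at (0,2.6){$b$};
\node (z) at (0,3.7){$z$}; \node[draw] (G) at (0,4.5){\small AND};
\node (v1) at (2.5,1.8){$v_1$}; \node (v2) at (-2.5,1.8){$v_2$};
\node (w1) at (2.5,4.5){$v_1'$}; \node (w2) at (-2.5,4.5){$v_2'$};
\draw (s)--(g1)--(f1) (s)--(g2)--(f2) (g1)--(a)--(g2) (h1)--(b)--(h2) (h1)--(z)--(h2) (G)--(z);
\foreach \p/\q in {u/s,f1/v1,f2/v2,h1/f1,h2/f2,w1/G,w2/G} \draw[->,double] (\p)--(\q);
\draw[dashed] (b)--(a);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=.45cm,y=.68cm,>=stealth]
\foreach \m/\col in {1/blue,-1/red}{
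\begin{scope}[xscale=\m,thick,color=\col]
\draw (0,1)--(-1,1)--(-1,-1)--(-10,-1)--(-10,0)--(-1,0);
\fill (-9.3,-1) rectangle (-4.5,-.65);
\foreach \x in {-2,-8} \draw (\x,0)--(\x,2.8) (\x,2)--(\x+2,2)--(\x+2,3)--(\x+3.7,3);
\draw[black,thin,->] (2,4.2)--(2,3.2);
\draw[black,thin,->] (2,3)--(3,3)--(3,4.2);
\fill[black] (2,3) circle (2pt); \fill[black] (1,0) circle (2pt);
\end{scope}}
\draw[->] (0,-2.2)--(0,.85); \fill (0,1) circle (2pt);
\node at (0,1.35){$s$}; \node at (1.4,3.45){$f_1$}; \node at (-1.4,3.45){$f_2$};
\node at (-10.5,0){$e$}; \node at (-4.5,.3){\small rail};
\node at (-5,-1.4){\small arm}; \node at (-6.3,3.4){\small spare tooth};
\end{tikzpicture}
\caption{Left: a switch with a choice core. Double arrows are one-way edges, and the dashed edge is a guard. Right: a race core, with side 1 in blue and only one spare tooth shown on each side. The two lowest dots are the blockers.}
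\label{fig:gadgets}
\end{figure}

\paragraph{Two fixed pictures.}
A guard $(b,a)$ is drawn with $b$ at $(0,0)$ and the two links of $b$ leaving vertically. Its \emph{rail} is the segment from $b$ to $e=(\pm5,0)$. Its \emph{arm} contains $e$, leaves $e$ vertically, and continues to $a$.

A race core is drawn with $s=(0,1)$, $f_1=(2,3)$, and $f_2=(-2,3)$. Its \emph{side 1} has four parts:
\begin{itemize}
\item the \emph{feeder}, through $s$, $(-1,1)$, $(-1,0)$, whose last point is the \emph{blocker};
\item the \emph{arm}, from the blocker through $(-1,-1)$ and $(-5,-1)$ to $e=(-5,0)$;
\item the \emph{rail}, from $e$ straight to the blocker;
\item the \emph{tooth}, which rises from its \emph{base} $(-2,0)$ to $(-2,2)$ and forks there. The \emph{short branch} continues up toward $f_2$. The \emph{long branch} passes through $(0,2)$ and $(0,3)$ toward $f_1$.
\end{itemize}
Side 2 is the mirror image in the $y$-axis, so the two teeth share the segment from $(0,2)$ to $(0,3)$. The edge into $s$ arrives from below. The edge into $f_i$ arrives from above, and the edge out of $f_i$ goes outward to $(\pm3,3)$ and then up. Nothing else enters $[-6,6]\times[-2,4]$.

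\paragraph{The drawing.}
A plane graph on $N$ vertices has a visibility representation on an $O(N)\times O(N)$ grid, computable in linear time \cite{TT}. In it, vertices are disjoint horizontal segments and edges are vertical segments that meet only their own endpoints. Apply this to the skeleton, subdividing parallel edges and treating each race core as one vertex of degree five. After scaling by a large constant, we can replace each vertex by a box. The box holds a single point or one of the pictures above, centered on a column divisible by 9, and has room to connect the at most five incident edges without crossings. This gives a grid drawing with $M=m^{O(1)}$ unit edges. Call the vertical lines $x\equiv 9/2\pmod 9$ \emph{cuts}. Each rail crosses exactly one cut, and no tooth crosses any.

\paragraph{The cells.}
Let $L=2^{k+1}$. Stretch the drawing so that each unit edge becomes a straight path of $2k$ steps, or $2k+L$ steps if it crosses a cut. Where a link or an arm crosses a cut, thicken the middle $L$ cells upward into a rectangle with $k$ rows. We continue to name cells by their picture coordinates.

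In a race core, each branch of a tooth stops one cell before the terminal it approaches. The cells strictly between $(0,3)$ and $f_i$ form \emph{bar $i$}. On each side, attach a translate of the tooth at every rail cell strictly between $e$ and the base whose distance from the base is a multiple of $12k$. These \emph{spare teeth} belong to the core. A tooth is only $8k$ columns wide, so each spare tooth is a tree that touches the rest of the shape only at its own base.

This completes $S$, which has between $L$ and $O(MkL)$ cells. The cells of each link or arm form a connected set that touches the rest of $S$ only at its two ends. In the row of a rail, the cell just beyond $e$ is not in $S$. For a guard, neither is the cell just beyond $b$.

\subsubsection{Solvable Networks}

We prove part 1 of Theorem~\ref{thm:real}. Fix $\tau\ge2$ and a setting of the choices that solves the network. Every tile type except the seed will have either one \emph{input} side of strength $\tau$, or two input sides of strengths $1$ and $\tau-1$. Its other sides are \emph{outputs} or have strength zero. Labels record a direction, so that outputs match only inputs. By induction, every tile attaches through all of its inputs, and no input ever faces an empty cell.

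\paragraph{Paths.}
Each link, arm, and feeder is given a direction below. Its cells outside the rectangles are hard-coded with private types and labels. Each rectangle gets a private zig-zag counter. Column 1 grows upward and writes the number 1, with its least significant bit at the bottom. Even columns grow downward and copy the number. Later odd columns grow upward and add one. The first carry out of the top row occurs in column $L-1$. Column $L$ passes this fact down, and its bottom tile continues the path instead of starting a new column.

After column 1, the first tile of each column has a single input from the last tile of the previous column. Every other tile reads a bit from the previous column and a carry from its predecessor. With row numbers in the labels, a counter has $O(k)$ types.

\paragraph{Vertices.}
A vertex has one type for each permitted way of entering it, and each of these types starts all paths directed out of the vertex. A path directed into a vertex that cannot be entered from it simply ends.
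\begin{itemize}
\item Rings are directed cyclically. A ring vertex can be entered from the preceding link of the ring, or from a gadget output that arrives there. One $\rho$ is the seed, and the other is entered from the joining link.
\item One-way edges and AND gadgets are directed from inputs to output. The vertex $o$ requires both of its incoming links. The links $zh_i$ are directed away from $z$.
\item For a choice with setting 1, we use the two chains
\[
s\to g_1\to f_1 \qquad\text{and}\qquad z\to h_1\to b\to h_2\Rightarrow f_2\to g_2\to a .
\]
Apart from $s$ and $z$, these vertices can be entered only along the chains. The remaining links are directed $s\to g_2$ and $g_1\to a$. Setting 2 is symmetric.
\item The arm of a guard is directed from $a$ to $e$. The tile at $e$ starts the rail, which is a single repeating type.
\end{itemize}

\paragraph{Races.}
Each side grows from $s$ through the feeder and the arm to $e$. The rail then cycles through $12k$ types, one of which starts a tooth at every base. A tooth and its spare copies share $O(k)$ types, and the two sides use different types. The tips of the long and short branches have outputs of strengths $1$ and $\tau-1$.

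The cell $f_i$ has two types, both of which start $f_i\Rightarrow v_i$. The \emph{reader} takes its inputs from the long branch of tooth $i$ and the short branch of tooth $3-i$. The \emph{filler} is entered from $h_i\Rightarrow f_i$, and also starts a hard-coded path backward along bar $i$.

\paragraph{Correctness.}
There are $O(Mk)$ types. For each guard $(b,a)$, the rules above fill $b$ before $a$, and hence before the rail starts. Likewise, each blocker is filled before its rail starts. So every rail is stopped. The only outputs that face cells outside $S$ are on the tips of spare teeth and the last columns of counters. These are weaker than $\tau$, and no two face the same cell. Hence all growth stays in $S$.

Consider one copy of the skeleton in a terminal assembly. Set each race to the side whose tile occupies $(0,2)$, or arbitrarily if that cell is empty. We claim that every signal active under this setting has a full ring. The proof is by induction along the activation, and the step is immediate for AND gates and choices. Suppose a race has a full input ring. Then both rails and both short branches are full, and some tooth $i$ holds $(0,2)$. Its long branch grows to the tip unless the filler path has entered bar $i$. In either case $f_i$ is occupied, so the ring of $v_i$ is full.

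The network is solvable, so all rings are full. Therefore every $z$ is filled, and so is the rest of every gadget. In particular, bar $i$ is full: if $f_i$ holds the reader, then tooth $i$ filled the bar, and otherwise the filler path covers whatever tooth $i$ does not. Thus the system builds $S$.

Now suppose there are no races, and fix an order in which the signals are activated. Allow each non-root ring to be started only by the gate that first activates it. That is, keep only the gate's type at the vertex where this gate arrives, and only the ring's type at the other vertices. At $\rho$, keep only the seed or the type for the joining link. The induction above still applies. Each cell now has only one possible type, so the system uniquely builds $S$. \qed

\subsubsection{Unsolvable Networks}

Let $\Gamma$ be any system, at any temperature $\tau$, that builds $S$ with $t\le L/(30k)=2^k/(15k)$ types. Then
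\begin{equation}\label{eq:long}
L\ \ge\ (12k+1)(t+1).
\end{equation}
We show that the network is solvable. One of the two copies of the skeleton does not contain the seed, and all statements below concern that copy.

Number the cells of a rail as $e=c_0,c_1,\dots,c_\ell,c_{\ell+1}=d$. Here $d=b$ for a guard, and $d$ is the base of the original tooth for a race. In both cases $\ell\ge L$.

\begin{lemma}[Rails]\label{lem:rail}
In every run, $c_0<c_1<\dots<c_{\ell-t}$. For a guard $(b,a)$, moreover, $b\in P(a)$, and no ascending path leads from its arm or the interior of its rail to $a$ or $b$.
\end{lemma}

\begin{proof}
A spare tooth is filled after its base. So each of $c_1,\dots,c_\ell$ has an earlier neighbor in the row, and there is an index $j$ with
\[
c_0<\dots<c_j>\dots>c_{\ell+1}.
\]
Each interior cell other than $c_j$ has exactly one earlier neighbor, and binds to it with strength at least $\tau$. Among any $t+1$ consecutive such cells a type repeats, and the tiles between the repetitions can be repeated indefinitely. Also, if $1\le j\le\ell$, then an ascending path that starts in the interior of the rail stays in the interior and its spare teeth.

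Suppose $j<\ell-t$. The cells $c_\ell,\dots,c_{\ell-t}$ then give an infinite row of tiles that can grow from the tile at $d$ toward $e$. We claim that none of $c_0,\dots,c_\ell$ is in $P(d)$. If $j=0$, they are all later than $d$. If $j>0$, then $e<c_1$, so the only other neighbor of $e$ is earlier than $e$. Ascending paths from $e$ thus enter the interior and stay there, which proves the claim. Now grow $P(d)$ and then the infinite row. It leaves $S$ just beyond $e$, a contradiction. Hence $j\ge\ell-t$.

Now consider a guard. By \eqref{eq:long}, $j>t+1$, so an infinite row can grow from the tile at $e$ toward $b$. No interior cell is in $P(e)$: if $j=\ell+1$ they are all later than $e$, and otherwise ascending paths cannot leave the interior. The row must not leave $S$ when it is grown after $P(e)$, so $b\in P(e)$. Hence $b<e$, which gives $j\le\ell$ and $b<c_\ell$. Since $c_1>e$, the ascending path from $b$ to $e$ enters the arm from $a$, so $b\in P(a)$. For the same reason, the earliest cell of the arm attaches to $a$, so the whole arm is later than $a$.
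\end{proof}

Say that a link $xy$ \emph{feeds} $y$ if its cell next to $y$ is earlier than $y$. Following earlier neighbors from that cell leads to $x$, so this implies $x<y$. By Lemma~\ref{lem:rail}, every vertex is fed by a link, except possibly the terminals of race cores. Say that a switch \emph{fires} $i$ if $f_i<z$.

\begin{lemma}[Gadgets]\label{lem:gadget}
The following hold in every run.
\begin{enumerate}
\item[(a)] A one-way edge $x\Rightarrow y$ never feeds $x$, and it feeds $y$ only if $x<y$.
\item[(b)] An AND gadget feeds its output only if both of its inputs are earlier than the output.
\item[(c)] If a switch feeds the earliest vertex on the ring of $v_i$, then it fires $i$.
\item[(d)] Among the core cells filled before $z$, only $s$ can have an earlier neighbor outside the core. In particular, a switch fires $i$ only if $u<s<f_i$.
\item[(e)] A choice fires at most one of $1$ and $2$.
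\end{enumerate}
\end{lemma}

\begin{proof}
(a) The guard gives $b<a$, so $b$ is fed by the link $xb$. Thus $x<b<a$, and both claims follow.

(b) By (a), the ascending path from $b_i$ to $a_i$ cannot leave through the one-way edge, so it passes through $o$. Hence $b_i<o$, and $b_i$ is fed by its one-way edge. Both inputs are therefore earlier than $o$. If the link $a_2v$ feeds $v$, then $a_2$ must be fed from $a_1$, and $a_1$ from $o$. So $o<v$.

(c) Consider the earliest of $z,h_1,h_2$ and, for a choice, $b$. By (a), it can be fed only by the AND gadget, so it is $z$. By (b), $v_1',v_2'<z$. The only ring vertices that a switch can feed are $v_1$ and $v_2$. If it feeds $v_i$ and $v_i$ is the earliest vertex on its ring, then $f_i<v_i<v_i'<z$.

(d) The edge $h_i\Rightarrow f_i$ feeds $f_i$ only if $f_i>h_i>z$. The edge $f_i\Rightarrow v_i$ never feeds $f_i$, and the arm at $a$ is later than $a$. The only remaining connection is $u\Rightarrow s$. For the second claim, apply the first to the earliest cell of the core.

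(e) If the choice fires $i$, then by (d) the link $g_if_i$ feeds $f_i$, so $g_i<z$. However, the ascending path from $b$ to $a$ passes through $g_1$ or $g_2$, and $b>z$.
\end{proof}

Next we show that $\Gamma$ cannot control a race. Call an empty cell of a core \emph{sealed} if no tile can attach anywhere in its connected component of empty core cells using only bonds to tiles of the core. Such a component stays empty until it is entered from outside the core.

\begin{lemma}[Races]\label{lem:race}
Suppose an assembly sequence has filled $s$ and no other cell of a race core. For each $i\in\{1,2\}$, it can be continued inside the core to an assembly $A_i$ in which $f_{3-i}$ is sealed. Moreover, either both $f_1$ and $f_2$ are sealed in $A_1$, or $A_1$ and $A_2$ have different tiles at $(0,3)$.
\end{lemma}

\begin{proof}
First attach tiles along the two feeders, including the blockers, for as long as possible. Call a side \emph{live} if its blocker is filled.

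Treat each live side in turn as follows. Consider any run that extends the current sequence. By Lemma~\ref{lem:rail}, $e<c_1$ in this run, so $P(e)$ consists of cells already filled and cells of the arm. Attach those arm tiles. By \eqref{eq:long}, the cells $c_1,\dots,c_{\ell-t-1}$ include at least $t+1$ bases of spare teeth, so the run puts the same type on two of them. Copy the run along the rail up to the second of these bases, and then repeat the segment between them until it reaches the blocker.

The period is a multiple of $12k$. Hence the base of the original tooth receives a type that the run placed at the base of some spare tooth. Call that spare tooth, with its tiles from the run, the \emph{model} for this side. The model is a tree that grew from its base by single bonds, so it can be copied onto the original tooth for as long as the cells are empty. The run ends in a terminal assembly, so the model also has the following property.
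\begin{quote}
$(*)$ If a side of a model tile faces a cell outside $S$, then no tile can attach using only a bond to that side.
\end{quote}

Nothing so far depends on $i$. To obtain $A_i$, copy the model of side $i$ if that side is live. Then, if side $3-i$ is live, copy as much of its model as possible. There are three cases.

\emph{Both sides are live.} Tooth $i$ is complete, and the other tooth is stopped just before $(0,2)$. The empty component of $f_{3-i}$ consists of $f_{3-i}$ and bar $3-i$. It touches two filled cells of the core: $(0,3)$ and the tip of the short branch of tooth $i$. These two contacts are at different empty cells, and $(*)$ applies to both. So $f_{3-i}$ is sealed. Further, the tile at $(0,3)$ can hold a tile of bar 1 by a single bond in $A_1$, but by $(*)$ it cannot in $A_2$. These two tiles therefore differ.

\emph{Exactly one side is live.} Its tooth is complete. The empty components of $f_1$ and $f_2$ touch this tooth at $(0,2)$, at $(0,3)$, and at its two tips. Their only other contact with a filled core cell is at the end of the stalled feeder. These five contacts are at five different empty cells. Property $(*)$ applies to the first four, and the feeder was extended as far as possible. So both $f_1$ and $f_2$ are sealed.

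\emph{Neither side is live.} The only contacts are at the two stalled feeders, and again both $f_1$ and $f_2$ are sealed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}, part 2]
As a first phase, attach tiles anywhere except in the race cores of our copy, for as long as possible. Set a choice to $i$ if $f_i$ was filled during this phase while $z$ was still empty. The phase extends to a run, so by Lemma~\ref{lem:gadget}(e) there is at most one such $i$. If there is none, set the choice arbitrarily.

We claim that in any run extending the first phase, a choice fires only its setting. If there are no races, the phase is the whole run. Otherwise the input of the choice is the root. Suppose it fires $i$. All gadgets meet the root ring in one-way edges that point away from it. So by Lemma~\ref{lem:gadget}(a) and (d), the part of $P(f_i)$ in our copy lies in this core, its edge $u\Rightarrow s$, and the root ring. In particular, $P(f_i)$ avoids the race cores of our copy. If some cell of $P(f_i)$ were empty after the first phase, then the earliest such cell could have been filled in that phase. Hence $f_i$ was filled in the first phase, which proves the claim.

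Now take any setting of the races, and continue to a run as follows. Whenever the terminal $s$ of a race is filled while its $z$ is empty, Lemma~\ref{lem:gadget}(d) shows that the rest of the core is empty. Immediately apply Lemma~\ref{lem:race}, with $i$ equal to the setting of that race. By Lemma~\ref{lem:gadget}(d), the sealed cell $f_{3-i}$ then stays empty until $z$ is filled. A race with $z<s$ does not fire at all. So in this run every switch fires at most its setting.

Order the signals by the earliest vertices of their rings. For a signal other than the root, this vertex is fed by a gadget. By Lemma~\ref{lem:gadget}, the gadget is an AND gate whose two inputs come earlier in the order, or a switch that is set to this signal and whose input comes earlier. By induction, every signal is active. The setting of the races was arbitrary, so the network is solvable.
\end{proof}

\subsection{NP-Hardness for Unique Assemblies}

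Networks without races already give the main result.

\begin{theorem}[Minimum Tile Set is NP-hard to approximate]\label{thm:np}
For every $\varepsilon\in(0,1/2)$ and $\tau\ge2$, it is NP-hard to distinguish shapes with $U_\tau(S)\le n^{\varepsilon}$ from shapes with $C(S)\ge n^{1-\varepsilon}$. Consequently, for every $\varepsilon>0$, it is NP-hard to approximate $U_\tau(S)$ within a factor $n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We reduce Planar Monotone 3SAT to Network Activation without races. After eliminating pure literals, we may assume that each of the variables $x_1,\dots,x_q$ occurs with both signs. Along the line of variables, place signals $r_1,\dots,r_q$, with $r_1$ as the root, and choices $(r_i\to x_i\mid\bar x_i)$. The signal $x_i$ lies above the line and $\bar x_i$ lies below it. For $i<q$, add the gates $x_i\to r_{i+1}$ and $\bar x_i\to r_{i+1}$.

Each clause is also a signal. Suppose a literal $\lambda$ occurs in the clauses $K_1,\dots,K_d$, in left-to-right order. Make a row of signals $\lambda=w_1,w_2,\dots,w_d$, with gates
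\[
w_j\to K_j\quad(j\le d),\qquad w_j\to w_{j+1}\ \text{ and }\ (K_j,w_{j+1}\to w_j)\quad(j<d),\qquad K_d\to w_d .
\]
The gate $(K_j,w_{j+1}\to w_j)$ is drawn in the corner at $w_j$ between the connections to $K_j$ and to $w_{j+1}$, so the network is planar.

A setting of the choices is a truth assignment. It activates every $r_i$, the rows of all true literals, and all satisfied clauses. If every clause is satisfied, then the row of each false literal is activated in the order $w_d,\dots,w_1$, so all signals are active. Suppose instead that a clause $K$ is false. Consider $K$ together with, for each of its literals, the signals $w_1,\dots,w_j$, where $K_j=K$. No choice is set to a signal in this set, and every AND gate with its output in the set has an input in the set. So none of these signals becomes active.

Now apply Theorem~\ref{thm:real} with $k=\lceil c\log m\rceil$. For a sufficiently large constant $c=c(\varepsilon)$, we have $m^{O(1)}k\le n^{\varepsilon}$ and $2^k/(15k)\ge n^{1-\varepsilon}$, and the reduction takes polynomial time.
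\end{proof}

Under a stronger assumption, Theorem~\ref{thm:log} is optimal up to the power of the logarithm.

\begin{corollary}
Fix $\tau\ge2$. Unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{m^\delta})$, there is a constant $c$ such that $U_\tau(S)$ cannot be approximated within a factor $O(n/\log^c n)$ in polynomial time.
\end{corollary}

\begin{proof}
Let $m^\gamma$ bound the polynomial factors in Theorem~\ref{thm:real}. Given $\delta>0$, take $k=\lceil m^\delta\rceil$ and $c>3+2\gamma/\delta$. For a solvable network without races, such an approximation returns a value $O(m^{2\gamma}k^{2-c}2^k)$, which is less than $2^k/(15k)$ for large $m$. It therefore decides an NP-hard problem in time $2^{O(m^\delta)}$.
\end{proof}

\subsection{$\STP$-Hardness for Unique Shapes}

With races, the same gap is as hard as the exact problem of \cite{Bryans}.

\begin{theorem}[The unique shape version is $\STP$-hard to approximate]\label{thm:sigma}
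For every $\varepsilon\in(0,1/2)$ and $\tau\ge2$, it is $\STP$-hard to distinguish shapes with $C_\tau(S)\le n^{\varepsilon}$ from shapes with $C(S)\ge n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We reduce $\exists\forall$3SAT to Network Activation, and then choose $k$ as in Theorem~\ref{thm:np}. The races will propose a satisfying assignment, and any mistake in the proposal will activate the whole network.

\emph{A planar formula.} Draw the incidence graph of $\varphi(x,y)$ with the variables on one line and the clauses on a parallel line. Remove each crossing with Lichtenstein's gadget \cite{Lichtenstein}. This is a planar formula, with two or three literals per clause, that has variables $a,b,a',b'$ in this order on its outer face. An assignment to these four extends to a satisfying one exactly when $a=a'$ and $b=b'$. The original variables remain on the outer face.

Next, replace each variable that has $d\ge1$ occurrences by $d+1$ copies, joined in a cycle of implications, and give one occurrence to each of $d$ copies. For a variable of $x$, put the extra copy on the outer face and keep only that copy in $x$. All other new variables belong to $y$. For each assignment to $x$, satisfiability is unchanged. Now every variable occurs two or three times, with both signs, so its edges of each sign are consecutive around it. Every variable of $x$ occurs exactly twice and lies on the outer face.

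\emph{The basic gates.} Put a signal $r_F$ in each face $F$. The signal of the outer face is the root.
\begin{itemize}
\item Replace each variable $v$ by a switch $(r_F\to v\mid\bar v)$, where $F$ lies between a positive edge and a negative edge of $v$. For $v$ in $x$, this is a choice and $F$ is the outer face. For $v$ in $y$, it is a race.
\item Replace a clause with two literals by a race $(r_F\to p_1\mid p_2)$, where $F$ is any incident face. For three literals, use the races $(r_F\to p_1\mid w)$ and $(w\to p_2\mid p_3)$, and the gate $p_2\to w$.
\item If $\lambda$ is the $j$th literal of a clause, redraw its edge as a temporary \emph{conflict edge} between $p_j$ and the signal $\bar\lambda$.
\item Take a spanning tree of the dual of the formula's graph, rooted at the outer face. Suppose it goes from $F$ to a child $F'$ across a conflict edge $pq$. Insert a race $(r_F\to p'\mid q')$ and the gates $p'\to r_{F'}$ and $q'\to r_{F'}$. Replace $pq$ by the two conflict edges $pp'$ and $q'q$.
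\end{itemize}
Under any setting, these gates activate every $r_F$, one literal of each variable, one $p_j$ of each clause, and one signal of each pair $p',q'$. A \emph{conflict} occurs if they activate both ends of a conflict edge. An inserted race can avoid a conflict exactly when $p$ and $q$ are not both active. Hence, for a given $x$, the races can avoid all conflicts exactly when each clause can select a true literal, that is, when $\varphi(x,\cdot)$ is satisfiable.

\emph{The alarms.} The basic gates and the conflict edges form a plane graph. The basic gates alone form a tree, apart from small cycles that enclose nothing. So all faces outside those small cycles are connected to one another across conflict edges. Put an \emph{alarm} signal $A$ in each such face. For every conflict edge $pq$ on the boundary of the face, add the gates
\[
(p,q\to A),\qquad A\to p,\qquad A\to q,
\]
drawn inside the face. Erasing the conflict edges leaves a network.

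If no conflict occurs, no alarm becomes active. If one occurs, it activates an adjacent alarm. An active alarm activates both ends of every conflict edge on its face, and hence the alarms of the neighboring faces. So all alarms become active, along with all ends of conflict edges and all signals $w$. Together with the $r_F$, these are all of the signals. Thus the network is solvable exactly when some $x$ makes $\varphi(x,\cdot)$ unsatisfiable.
\end{proof}

\subsection{Separating Unique Assembly from Unique Shape}

Finally, the race core alone shows how much it can cost to insist on a system that passes UAV. Let $B(q)$ be the largest number of steps taken on blank input by a halting Turing machine with $q$ states and two symbols. This function eventually exceeds every computable function \cite{Rado}.

\begin{theorem}[Separation]\label{thm:sep}
Fix $\tau\ge2$.
\begin{enumerate}
\item There are arbitrarily large shapes with $C_\tau(S)=O(\log n)$ and $U(S)=\Omega(n/\log n)$.
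\item For every $q$, there is a shape with $C_\tau(S)=O(q)$ and $U(S)>B(q)/90$.
\end{enumerate}
In particular, no computable function of $C_\tau(S)$ bounds $U(S)$.
\end{theorem}

\begin{proof}
A \emph{cable} of length $L$ is a connected set made of a row of $L$ cells and further cells on one side of that row. We require that a cell $d$ columns from the nearer end be within distance $d/2$ of the row. We use two kinds of cables, each of which grows from one end and continues a path at the other.

The first is a counter rectangle, padded at both ends with $O(\log L)$ hard-coded cells. It has $O(L\log L)$ cells and uses $O(\log L)$ types. The second is a zig-zag simulation \cite{CFS} of a machine that attains $B(q)$, converted to use a one-way tape. Each pair of columns performs one step and adds one tape cell at the top. After the machine halts, each pair removes the top cell instead, until the height is constant. With constant padding, this is a cable with $L\ge B(q)$ that uses $O(q)$ types.

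Given a cable, make a race core as in Section~\ref{sec:shape}, but with $k=3$ and with $L$ equal to the length of the cable. In each arm, replace the rectangle by the cable, hanging downward. Omit the four edges at $f_1$ and $f_2$, and join these two cells by a path through $(\pm2,4)$, called the \emph{cap}. Place a vertically reflected copy of all this below it, and join the two terminals $s$ by a straight line that contains a rotated cable, leaving six steps between each end of this cable and the nearer row of arms. The arm cables have depth at most $L/4$ and lie in cones of slope $1/2$ about the horizontal. The joining cable lies in such cones about the vertical. Hence no two cables touch. Call the resulting shape $S$.

To build $S$, use the race tiles of Section~\ref{sec:shape}, with the seed at one terminal $s$. Let the reader at $f_i$ start a path along the cap that ends with the filler at $f_{3-i}$. In each core, exactly one tooth passes $(0,2)$, its reader attaches, and the filler then completes the other bar. This uses $O(1)$ types besides those of the five cables.

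Now suppose a system with $t\le L/90$ types uniquely builds $S$. Then \eqref{eq:long} holds with $k=3$. The first part of Lemma~\ref{lem:rail} and all of Lemma~\ref{lem:race} still apply, since their proofs do not depend on the thickened parts of the arms. Choose a core that, together with its cap, does not contain the seed, and stop a run when its terminal $s$ is filled. Apply Lemma~\ref{lem:race}. If both $f_1$ and $f_2$ are sealed, then the cap can never be filled. Otherwise, two producible assemblies disagree at $(0,3)$. Both outcomes are impossible, so $U(S)>L/90$. The two kinds of cables give the two parts of the theorem.
\end{proof}

Part 2 is tight up to a polynomial in the argument of $B$. If $q$ types build $S$ at a fixed temperature $\tau$, then a machine with $q^{O(1)}$ states can simulate them until growth stops. Hence $U_\tau(S)\le n\le B(q^{O(1)})$.

\end{document}
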